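\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tB}{\widetilde{B}}

\title{A Direct Proof of Gupta's Formula for $F$-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gupta's formula expresses each coefficient of an $F$-polynomial as an explicit finite sum, determined by the matrices met along a mutation sequence. The existing proofs first factor the $F$-polynomial into nested rational functions and then expand this product. We show that the factorization can be skipped. The binomial theorem writes a Laurent monomial in one cluster as a series of Laurent monomials in the previous cluster, and Gupta's formula is this identity applied once for each mutation. The proof covers every skew-symmetrizable matrix and every mutation sequence.
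\end{abstract}

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is generated by variables that are produced recursively. One begins with a set of $v$ variables, called a \textbf{cluster}, and a skew-symmetrizable $v\times v$ integer matrix. A \textbf{mutation} changes the matrix and exchanges one variable for a new one. With principal coefficients $y_1,\ldots,y_v$, and with the initial variables set to $1$, the variable produced by the $n$th mutation is a polynomial $F_n$ in the $y_i$, its \textbf{$\bm{F}$-polynomial} \cite{FZ4}.

Gupta \cite[Theorem 3.1]{G} solved this recursion in closed form. Her formula writes $F_n$ as a sum over weakly increasing sequences of mutation steps, with weights built from entries of products of elementary matrices. We know of the following proofs.
\begin{itemize}
\item Gupta \cite{G} defines nested rational functions $L_1,L_2,\ldots$, each in terms of all the earlier ones. One induction shows that $F_n$ is a product of powers of the $L_j$, and a second extracts the coefficients of this product.
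\item Lin, Musiker and Nakanishi \cite[Section 4]{LMN} restate the product formula in terms of $c$-vectors and $g$-vectors, and prove it by a streamlined induction that uses the duality between them. They then expand the product to obtain the sum \cite[Section 6]{LMN}.
\item The same authors give a second proof of the product formula \cite[Section 5]{LMN}, by composing the field automorphisms that come from the Fock--Goncharov decomposition of mutation \cite{FG,Nak}. Fu, Peng and Ye \cite{FPY} extend this method to generalized and quantum cluster algebras.
\item Keller and Cheung observed that the product formula can also be deduced, respectively, from \cite{K,Nag} in the skew-symmetric case and from the scattering diagrams of \cite{GHKK}. Their observations are recorded in \cite[Section 5]{LMN}.
\end{itemize}
All of these routes have two stages: first establish the product formula, then expand it.

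In this paper we give a proof with one stage. We expand an arbitrary Laurent monomial in the current cluster in terms of the previous cluster. This takes one use of the binomial theorem, and each term of the result is again a Laurent monomial, so the step can be repeated. After $n$ steps we reach the initial cluster, where every monomial equals $1$. The binomial coefficients collected on the way are Gupta's weights. The proof needs no functions $L_j$, no automorphisms and no dualities. Sign coherence enters only through the definitions, where it is needed to state the formula.

The formula and its notation are Gupta's, and the ingredients of the proof are familiar. The way we factor the exchange relation underlies the Fock--Goncharov decomposition and occurs in both \cite{G} and \cite{LMN}, which also use the binomial theorem to expand their products. Substituting an exchange relation into a monomial and expanding is a step in the rank two work of Lee and Schiffler \cite{LS}. Following one term of each successive expansion is the idea behind the broken lines of \cite{GHKK}. Our contribution is the observation that expanding monomials in the cluster, instead of monomials in the $L_j$, makes the first stage of the earlier proofs unnecessary.

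\section{Definitions}

This section contains what is needed to state the formula. We write $M[i,j]$ for an entry of a matrix, $g[i]$ for an entry of a vector, and $[x]_+=\max(x,0)$. Vectors are rows, and $e_1,\ldots,e_v$ is the standard basis of $\Z^v$. An empty product of matrices is the identity. For integers $h$ and $m\geq 0$, we put $\binom{h}{m}=h(h-1)\cdots(h-m+1)/m!$, also when $h$ is negative.

\subsection{General Definitions}

\begin{definition}[Framed Generalized Quiver]
Let $B$ be a skew-symmetrizable $v\times v$ integer matrix. Its \textbf{framed generalized quiver} has \textbf{base vertices} $1,\ldots,v$, each labeled $1$, and \textbf{frozen vertices} $1',\ldots,v'$, labeled $y_1,\ldots,y_v$. Its edges are recorded by the $2v\times v$ matrix
$\tB=\left(\begin{smallmatrix}B\\ I\end{smallmatrix}\right)$,
whose rows are indexed by all the vertices and whose columns are indexed by the base vertices.
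\end{definition}

In the language of \cite{G}, the entry $\tB[u,q]$ is the number of edges $u\to q$ attached to $q$, counted negatively if they point from $q$ to $u$. (The matrix called $B$ there counts outgoing edges, and so is the negative of ours.) Ordinary framed quivers are the case where $B$ is skew-symmetric.

\begin{definition}[Mutation]
The \textbf{mutation} at a base vertex $q$ replaces the label $V(q)$ by
\begin{equation}\label{exchange}
\frac{1}{V(q)}\left(\prod_u V(u)^{[\tB[u,q]]_+}+\prod_u V(u)^{[-\tB[u,q]]_+}\right),
\end{equation}
where $u$ runs over all $2v$ vertices, and keeps the other labels. It then replaces $\tB[i,j]$ by $-\tB[i,j]$ if $q\in\{i,j\}$, and otherwise by
$$\tB[i,j]+[\tB[i,q]]_+\,[\tB[q,j]]_+-[-\tB[i,q]]_+\,[-\tB[q,j]]_+.$$
\end{definition}

From now on, fix a sequence $v_1,\ldots,v_n$ of base vertices.

\begin{definition}[$V_t$, $C$-Matrix, $F$-Polynomial]
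After the mutations at $v_1,\ldots,v_t$, let $\bm{V_t(u)}$ be the label of the base vertex $u$, and let $\left(\begin{smallmatrix}B_t\\ C_t\end{smallmatrix}\right)$ be the matrix. We call $C_t$ the \textbf{$\bm{C}$-matrix} and $F_n=V_n(v_n)$ the $n$th \textbf{$\bm{F}$-polynomial}. For $g\in\Z^v$, we abbreviate
$$V_t^{\,g}=\prod_{u=1}^{v}V_t(u)^{g[u]}.$$
\end{definition}

\begin{theorem}[Sign Coherence {\cite[Corollary 5.5]{GHKK}}]
In each column of $C_t$, the entries are either all nonnegative or all nonpositive.
\end{theorem}

It follows that a mutation negates one column of the $C$-matrix and adds multiples of that column to the others. Hence $\det C_t=\pm1$, and no column is zero.

\subsection{Definitions for the Formula}

\begin{definition}[Color and $r_t$]
Step $t$ is \textbf{green}, and $\varepsilon_t=1$, if column $v_t$ of $C_{t-1}$ is nonnegative. Otherwise it is \textbf{red}, and $\varepsilon_t=-1$. In both cases, let
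$$\bm{r_t}=\prod_{u=1}^{v}y_u^{|C_{t-1}[u,v_t]|}.$$
This is a monomial of positive degree.
\end{definition}

\begin{definition}[$E_t$ and $E_t^*$]
The $v\times v$ matrices $\bm{E_t}$ and $\bm{E_t^*}$ agree with the identity outside row $v_t$. In that row both have diagonal entry $-1$, and for $u\neq v_t$,
$$E_t[v_t,u]=[-\varepsilon_tB_{t-1}[u,v_t]]_+,\qquad E_t^*[v_t,u]=[\varepsilon_tB_{t-1}[u,v_t]]_+.$$
\end{definition}

These two rows list the exponents of the base labels in the two terms of \eqref{exchange}, with $E_t^*$ belonging to the term that contains the frozen labels. So for either color, the exchange relation at step $t$ reads
\begin{equation}\label{step}
V_t(v_t)=V_{t-1}^{\,e_{v_t}E_t}+r_t\,V_{t-1}^{\,e_{v_t}E_t^*}.
\end{equation}

\begin{definition}[$a_{i,j}$ and $b_{i,j}$]\label{ab}
Let $a_{i,i}=1$ and $b_{i,i}=0$. For $i<j$, let
$$\bm{a_{i,j}}=(E_jE_{j-1}\cdots E_{i+1})[v_j,v_i],\qquad \bm{b_{i,j}}=(E_j^*E_{j-1}\cdots E_{i+1})[v_j,v_i].$$
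\end{definition}

In \cite{G} these two matrix products are written $D_{i,j}^{-1}$ and $E_j^*E_jD_{i,j}^{-1}$, where $D_{i,j}=E_{i+1}\cdots E_j$. The expressions agree because $E_t^2=I$.

\begin{definition}[$W$ and $\phi$]
For a sequence $\w=(w_1,\ldots,w_k)$ with $1\leq w_1\leq\cdots\leq w_k\leq n$, let
$$\bm{W(n,\w)}=\prod_{i=1}^{k}\left(a_{w_i,n}+\sum_{j=i+1}^{k}(b_{w_i,w_j}-a_{w_i,w_j})\right),\qquad \bm{\phi(\w)}=\frac{1}{m_1!\cdots m_n!},$$
where $m_t$ is the number of times that $t$ occurs in $\w$.
\end{definition}

\section{$\bm{F}$-Polynomial Formula}

\subsection{Derivation}

\begin{theorem}[Gupta's Formula]\label{formula}
For every framed generalized quiver and every mutation sequence $v_1,\ldots,v_n$, we have, in $\Q[[y_1,\ldots,y_v]]$,
\begin{equation}\label{main}
F_n=\sum_{\w}\phi(\w)\,W(n,\w)\prod_{i=1}^{k}r_{w_i},
\end{equation}
where $\w$ runs over all sequences $1\leq w_1\leq\cdots\leq w_k\leq n$ with $k\geq 0$. In particular, the coefficient of a monomial $p$ in $F_n$ is the sum of $\phi(\w)W(n,\w)$ over the finitely many $\w$ with $r_{w_1}\cdots r_{w_k}=p$.
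\end{theorem}

\begin{proof}
Put $\beta_t=e_{v_t}(E_t^*-E_t)$.

\paragraph{One mutation:} By \eqref{step},
$$V_t(v_t)=V_{t-1}^{\,e_{v_t}E_t}\bigl(1+r_tV_{t-1}^{\,\beta_t}\bigr),\qquad\text{while}\qquad V_t(u)=V_{t-1}(u)=V_{t-1}^{\,e_uE_t}\quad\text{for }u\neq v_t.$$
Since $r_t$ has positive degree, the base labels remain power series with constant term $1$ at every step. Take any $g\in\Z^v$, raise each $V_t(u)$ to the power $g[u]$, and multiply. The binomial theorem gives
\begin{equation}\label{key}
V_t^{\,g}=V_{t-1}^{\,gE_t}\bigl(1+r_tV_{t-1}^{\,\beta_t}\bigr)^{g[v_t]}=\sum_{m\geq0}\binom{g[v_t]}{m}\,r_t^{m}\;V_{t-1}^{\,gE_t+m\beta_t}.
\end{equation}

\paragraph{All mutations:} Start from $F_n=V_n^{\,e_{v_n}}$ and apply \eqref{key} to every term, for $t=n,n-1,\ldots,1$ in turn, calling the summation index $m_t$. A term with indices $m_t,\ldots,m_n$ has order at least $m_t+\cdots+m_n$ in the $y_i$, so only finitely many terms contribute in each degree. Since $V_0^{\,g}=1$ for all $g$, we arrive at
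\begin{equation}\label{sum}
F_n=\sum_{m_1,\ldots,m_n\geq0}\ \prod_{t=1}^{n}\binom{g_t[v_t]}{m_t}r_t^{m_t},\qquad\text{where } g_n=e_{v_n}\text{ and } g_{t-1}=g_tE_t+m_t\beta_t.
\end{equation}
Written out, $g_t=e_{v_n}E_n\cdots E_{t+1}+\sum_{j>t}m_j\,\beta_jE_{j-1}\cdots E_{t+1}$. By Definition \ref{ab}, its entry at $v_t$ is
$$g_t[v_t]=a_{t,n}+\sum_{j=t+1}^{n}m_j(b_{t,j}-a_{t,j}).$$

\paragraph{Reindexing:} Tuples $(m_1,\ldots,m_n)$ correspond bijectively to weakly increasing sequences $\w$, with $t$ occurring $m_t$ times. Since $b_{t,t}-a_{t,t}=-1$, an occurrence of $t$ that is followed by exactly $s$ more occurrences of $t$ contributes the factor $g_t[v_t]-s$ to $W(n,\w)$. Multiplying over $0\leq s<m_t$ and dividing by $m_t!$ gives $\binom{g_t[v_t]}{m_t}$. So \eqref{sum} and \eqref{main} agree term by term.
\end{proof}

\subsection{Formula Discussion}

The proof uses only the shape of the recurrence \eqref{step}. It remains valid if row $v_t$ of $E_t$ and row $v_t$ of $E_t^*$ are arbitrary integer vectors, and the $r_t$ are arbitrary power series without constant term. Thus sign coherence serves only to define $r_t$, $E_t$ and $E_t^*$. The Laurent phenomenon and positivity are not used at all.

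The starting exponent $e_{v_n}$ also plays no special role. So the same proof treats every label in the final cluster, and every product of their powers.

\begin{corollary}
For every $g\in\Z^v$,
$$V_n^{\,g}=\sum_{m_1,\ldots,m_n\geq0}\ \prod_{t=1}^{n}\binom{(gE_n\cdots E_{t+1})[v_t]+\sum_{j>t}m_j(b_{t,j}-a_{t,j})}{m_t}\,r_t^{m_t}.$$
\end{corollary}

\begin{proof}
Derive \eqref{sum} with $g_n=g$ in place of $g_n=e_{v_n}$.
\end{proof}

We did not need the product formula of \cite[Section 3.2]{G}, on which the earlier proofs rest. It can still be recovered, by leaving the binomials in \eqref{key} unexpanded.

\begin{corollary}[Product Formula]
Let $L_t=1+r_tV_{t-1}^{\,\beta_t}$. Then
$$F_n=\prod_{i=1}^{n}L_i^{a_{i,n}}\qquad\text{and}\qquad L_j=1+r_j\prod_{i=1}^{j-1}L_i^{\,b_{i,j}-a_{i,j}}\quad\text{for }1\leq j\leq n.$$
\end{corollary}

\begin{proof}
Iterating the first equality in \eqref{key} gives $V_t^{\,g}=\prod_{i=1}^{t}L_i^{(gE_t\cdots E_{i+1})[v_i]}$. Take $(t,g)=(n,e_{v_n})$ for the first identity and $(t,g)=(j-1,\beta_j)$ for the second.
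\end{proof}

We close with an example that is not skew-symmetric and includes a red step.

\begin{example}\label{b2}
Let $B=\left(\begin{smallmatrix}0&-1\\2&0\end{smallmatrix}\right)$, and mutate at $1,2,1$. The data of the three steps are as follows.
$$
\begin{array}{c|cccccc}
t & v_t & \text{color} & r_t & e_{v_t}E_t & e_{v_t}E_t^* & \beta_t\\ \hline
1 & 1 & \text{green} & y_1 & (-1,0) & (-1,2) & (0,2)\\
2 & 2 & \text{green} & y_2 & (0,-1) & (1,-1) & (1,0)\\
3 & 1 & \text{red} & y_1 & (-1,2) & (-1,0) & (0,-2)
\end{array}
$$
The exponents in \eqref{sum} are $g_3=(1,0)$, $g_2=(-1,\,2-2m_3)$ and $g_1=(m_2-1,\,2m_3-2)$. Therefore
$$F_3=\sum_{m_1,m_2,m_3\geq0}\binom{m_2-1}{m_1}\binom{2-2m_3}{m_2}\binom{1}{m_3}\,y_1^{m_1+m_3}y_2^{m_2}.$$
Only $(m_2,m_3)=(0,0),(1,0),(2,0),(0,1)$ contribute. Summing over $m_1$ in each case gives
$$F_3=\frac{1}{1+y_1}+2y_2+y_2^2(1+y_1)+\frac{y_1}{1+y_1}=1+2y_2+y_2^2+y_1y_2^2.$$
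This agrees with direct mutation, which gives $F_1=1+y_1$, $F_2=1+y_2F_1$ and $F_3=(F_2^2+y_1)/F_1$.
\end{example}

\section{Future Research}

In Example \ref{b2}, two infinite alternating series combine to give the constant $1$. Our proof does not explain such cancellation, since it applies equally to recurrences of the shape \eqref{step} whose solutions are not polynomials. Gupta \cite[Section 8.1]{G} asks whether the terms of \eqref{main} can be grouped so as to show that the coefficients of $F_n$ are nonnegative. An answer would have to use the relations that matrix mutation imposes among the $r_t$, $E_t$ and $E_t^*$, which play no part in the derivation above.

\begin{thebibliography}{99}

\bibitem{FG} V. V. Fock and A. B. Goncharov. Cluster ensembles, quantization and the dilogarithm. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4), 42:865--930, 2009.

\bibitem{FZ1} S. Fomin and A. Zelevinsky. Cluster algebras I: Foundations. \emph{J. Amer. Math. Soc.}, 15:497--529, 2002.

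\bibitem{FZ4} S. Fomin and A. Zelevinsky. Cluster algebras IV: Coefficients. \emph{Compos. Math.}, 143:112--164, 2007.

\bibitem{FPY} C. Fu, L. Peng and H. Ye. On $F$-polynomials for generalized quantum cluster algebras and Gupta's formula. \emph{SIGMA}, 20:080, 2024.

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich. Canonical bases for cluster algebras. \emph{J. Amer. Math. Soc.}, 31:497--608, 2018.

\bibitem{G} M. Gupta. A formula for $F$-polynomials in terms of $C$-vectors and stabilization of $F$-polynomials. arXiv:1812.01910, 2018.

\bibitem{K} B. Keller. Cluster algebras and derived categories. In \emph{Derived Categories in Algebraic Geometry}, pages 123--183. European Mathematical Society, 2012.

\bibitem{LS} K. Lee and R. Schiffler. A combinatorial formula for rank 2 cluster variables. \emph{J. Algebraic Combin.}, 37:67--85, 2013.

\bibitem{LMN} F. Lin, G. Musiker and T. Nakanishi. Two formulas for $F$-polynomials. arXiv:2112.11839, 2021.

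\bibitem{Nag} K. Nagao. Donaldson--Thomas theory and cluster algebras. \emph{Duke Math. J.}, 162:1313--1367, 2013.

\bibitem{Nak} T. Nakanishi. Cluster algebras and scattering diagrams, Part II. Cluster patterns and scattering diagrams. arXiv:2103.16309, 2021.

\end{thebibliography}

\end{document}
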